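\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Camellia codes have vanishing bit-error probability below capacity: a short proof without boosting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Abbe and Sandon that camellia codes, which include Reed-Muller (RM) codes, have vanishing bit-error probability at rates below the capacity of a symmetric channel. Earlier proofs merge the guesses of many petals and control their dependence, by Fourier analysis \cite{camellia} or by Finner's inequality \cite{pfister}. Here no guesses are merged. We resample the target bit from its posterior and record whether the sample is wrong. When it is wrong, every decoder is a coin toss. By the chain rule, however, the noise on a random petal reveals little about this event. Since a random petal beats a coin toss below capacity, the event must be rare. The proof uses only the basic rules of mutual information. It improves the bound $O(\sqrt{\rho})$ of \cite{camellia} to $e^{-\Omega(1/\rho)}$, as \cite{pfister} does, and so also covers the block error of RM codes.
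\end{abstract}

\begin{definition}
Let $X$ be a uniformly drawn word of a binary linear code of length $n$, and let $Y$ be the result of sending it through a symmetric\footnote{As in \cite{camellia}, this means that $Y_j=(\epsilon_j,X_j\oplus w_j)$, where the pairs $(\epsilon_j,w_j)$ are i.i.d.\ and independent of $X$, and $w_j$ is $\mathrm{Ber}(\epsilon_j)$ given $\epsilon_j\in[0,1/2]$. A uniform input bit achieves the capacity: it has $H(X_j|Y_j)=1-C$.} channel of capacity $C$. Write $Y_S=(Y_j)_{j\in S}$ and $Y_{-i}=Y_{[n]\setminus\{i\}}$. Let $\hat X_i(Y_S)$ be a most likely value of $X_i$ given $Y_S$, and $\hat X(Y)$ a most likely codeword given $Y$. The local, bit and global error probabilities are
\[
P_{\mathrm{loc}}=\max_i\PP(\hat X_i(Y_{-i})\ne X_i),\qquad
P_{\mathrm{bit}}=\max_i\PP(\hat X_i(Y)\ne X_i),\qquad
P_{\mathrm{glo}}=\PP(\hat X(Y)\ne X).
\]
For $j\in P\subseteq[n]$, put $q_{P,j}=\PP(\hat X_j(Y_{P\setminus\{j\}})\ne X_j)$.
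\end{definition}

None of these numbers depends on how ties are broken. Logarithms are in base $2$. The binary entropy function $h$ satisfies
\begin{equation}\label{h}
2\min(x,1-x)\le h(x)\le x\log(e/x),
\end{equation}
on the left by concavity, and on the right because $(1-x)\ln\frac1{1-x}\le x$.

\begin{lemma}\label{weak}
Suppose that every $X_j$ is uniform, and that the restriction of the code to a nonempty set $P$ has rate at most $C-\Delta$. Then the average of $q_{P,j}$ over $j\in P$ is at most $(1-\Delta)/2$.
\end{lemma}

\begin{proof}
Let $U_j=Y_{P\cap[j-1]}$. We have $H(X_j|U_j)\ge H(X_j|Y_{P\setminus\{j\}})\ge 2q_{P,j}$ by \eqref{h}, and $H(X_j|U_j,Y_j)\le H(X_j|Y_j)=1-C$. The chain rule then gives
\[
|P|(C-\Delta)\ge I(X_P;Y_P)\ge\sum_{j\in P}I(X_j;Y_j|U_j)\ge\sum_{j\in P}(2q_{P,j}-1+C).\qedhere
\]
\end{proof}

\begin{definition}[after \cite{camellia}]\label{cam}
A camellia code of rate $R$, expansion $\delta$ and correlation $\rho>0$ is a linear code of rate $R$ with a nonempty family of nonempty subsets of $[n]$, called petals, such that: (i) some transitive group of coordinate permutations preserves both the code and the family; (ii) on each petal, the restricted code has rate at most $R+\delta$; (iii) for all $i\ne j$, at most a fraction $\rho$ of the petals through $i$ contain $j$.
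\end{definition}

In \cite{camellia} the group in (i) is the full symmetry group of the code, which is a special case. The main theorem of that paper is therefore contained in the last sentence of the following statement.

\begin{theorem}\label{main}
Let a camellia code of rate $R$, expansion $\delta$ and correlation $\rho$ be used on a symmetric channel of capacity $C$. If $\Delta=C-R-\delta>0$, then
\[
P_{\mathrm{loc}}\le e^{1-\Delta^2/(2\rho)}\le 2\rho/\Delta^2 .
\]
In particular, a sequence of camellia codes with $\delta_n=C-R-\Omega_n(1)$ and $\rho_n=o_n(1)$ has $P_{\mathrm{loc}}=O(\rho_n)$, and hence $P_{\mathrm{loc}}=O(\sqrt{\rho_n})=o_n(1)$.
\end{theorem}

\begin{definition}\label{T}
Fix $i\in[n]$ and let $\pi(b)=\PP(X_i=b\,|\,Y_{-i})$ for $b\in\{0,1\}$. Given $(X,Y)$, draw a bit $X_i'$ with law $\pi$. Let $T=X_i\oplus X_i'$ be the error of this sample, and let $p=\PP(T=1)$.
\end{definition}

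\begin{lemma}\label{coin}
(a) $T$ is independent of $X$. (b) If $p>0$, then $\PP(g(Y_{-i})\ne X_i\,|\,T=1)=1/2$ for every $\{0,1\}$-valued function $g$.
\end{lemma}

\begin{proof}
(a) Add a fixed codeword $c$ to $X$ and keep the noise unchanged. The new input is again a uniform codeword. The output changes only by known flips, so $X_i'\oplus c_i$ is a sample from the new posterior, and its error is still $T$. Thus $(X\oplus c,T)$ has the law of $(X,T)$ for every codeword $c$, which means that $X$ is uniform on the code given $T$.

(b) The probability $\PP(X_i=b,\,T=1\,|\,Y_{-i})=\pi(b)\pi(1-b)$ is the same for $b=0$ and $b=1$. So $X_i$ is uniform given $Y_{-i}$ and $T=1$.
\end{proof}

\begin{lemma}\label{share}
Let $S$ be a random subset of $[n]$, independent of $(X,Y,T)$, with $\PP(j\in S)\le\rho$ for all $j$. Then $I(T;Y_S|X,S)\le\rho H(T)$.
\end{lemma}

\begin{proof}
The outputs are independent given $X$. So for $j\notin B$ we have $I(T;Y_j|X,Y_B)=I(T,Y_B;Y_j|X)$, and this can only grow with $B$. Hence, for every fixed set $A$,
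\[
I(T;Y_A|X)=\sum_{j\in A}I(T;Y_j|X,Y_{A\cap[j-1]})\le\sum_{j\in A}I(T;Y_j|X,Y_{[j-1]}).
\]
When $A$ is drawn with the law of $S$, the right side has mean at most $\rho\sum_{j=1}^nI(T;Y_j|X,Y_{[j-1]})=\rho I(T;Y|X)\le\rho H(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The zero code has $P_{\mathrm{loc}}=0$, and in any other transitive linear code every $X_j$ is uniform. Fix $i$ and take $T$ and $p$ from Definition \ref{T}. The sample $X_i'$ is a randomized guess based on $Y_{-i}$, so it errs at least as often as $\hat X_i(Y_{-i})$. It is thus enough to bound $p$, and we may assume $p>0$.

Independently of everything else, draw one uniform petal $P$ through $i$, and put
\[
S=P\setminus\{i\},\qquad E=X_i\oplus\hat X_i(Y_S),\qquad q=\PP(E=1).
\]
By (i), $q$ is the same for every $i$, so it equals the average of $q_{P,j}$ over all pairs of a petal $P$ and a point $j\in P$. By (ii) and Lemma \ref{weak}, $q\le(1-\Delta)/2$.

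We estimate $I(T;E)$ from both sides. It is the mean relative entropy of the law of $E$ given $T$ with respect to the law of $E$. Given $T=1$, the bit $E$ is uniform by Lemma \ref{coin}(b), applied to each petal. Keeping only this term,
\[
I(T;E)\ge p\,D\big(\mathrm{Ber}(\tfrac12)\,\|\,\mathrm{Ber}(q)\big)=\frac p2\log\frac1{4q(1-q)}\ge\frac p2\log\frac1{1-\Delta^2}.
\]
On the other hand, $E$ is a function of $(X,S,Y_S)$, and $T$ is independent of $(X,S)$ by Lemma \ref{coin}(a). So (iii), Lemma \ref{share} and \eqref{h} give
\[
I(T;E)\le I(T;X,S,Y_S)=I(T;Y_S|X,S)\le\rho\,h(p)\le\rho\,p\log\frac ep .
\]
Cancelling $p$ yields $p\le e(1-\Delta^2)^{1/(2\rho)}\le e^{1-\Delta^2/(2\rho)}$. The second inequality of the theorem holds because $e^{1-x}\le1/x$ for $x>0$.
\end{proof}

The words of $RM(m,r)$ are the truth tables of the polynomials of degree at most $r$ on $\mathbb{F}_2^m$. Its length is $n=2^m$ and its rate is $\PP(B_m\le r)$, where $B_k$ counts the heads among the first $k$ tosses of a fair coin.

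\begin{lemma}\label{rm}
For every integer $0\le t<m$, the code $RM(m,r)$ is a camellia code of expansion $t/\sqrt{m-t}$ and correlation $2^{-t}$.
\end{lemma}

\begin{proof}
Take as petals the affine subspaces of codimension $t$. The affine group preserves the code and this family, and it is doubly transitive. This gives (i), and shows that the fraction in (iii) is $(2^{m-t}-1)/(2^m-1)\le2^{-t}$. On a petal, the code restricts to a copy of $RM(m-t,r)$. Since $B_m\le B_{m-t}+t$, and $B_k$ takes no value with probability above $1/\sqrt k$, this copy has rate
\[
\PP(B_{m-t}\le r)\le\PP(B_{m-t}\le r-t)+\frac t{\sqrt{m-t}}\le\PP(B_m\le r)+\frac t{\sqrt{m-t}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
If $RM(m,r)$ has rate at most $C-\gamma$ with $\gamma>0$, then on a symmetric channel of capacity $C$,
\[
P_{\mathrm{bit}}\le P_{\mathrm{loc}}\le\exp\Big(1-\frac{\gamma^2}{16}\,2^{\gamma\sqrt m/3}\Big).
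\]
For fixed $\gamma$, both $P_{\mathrm{bit}}$ and $P_{\mathrm{glo}}$ tend to $0$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Take $t=\lfloor\gamma\sqrt m/3\rfloor$ in Lemma \ref{rm}. Since $t\le m/3$, the expansion is at most $\gamma/2$. So Theorem \ref{main} applies with $\Delta\ge\gamma/2$ and $1/\rho\ge2^{\gamma\sqrt m/3-1}$. Finally, $\hat X(Y)$ errs no more often than the word obtained by decoding each bit separately, so $P_{\mathrm{glo}}\le2^mP_{\mathrm{bit}}$.
\end{proof}

{\bf Remarks.}
(1) The contribution of this note is the proof, as the conclusions are known. RM codes were shown to achieve capacity on erasure channels in \cite{kudekar}. On general symmetric channels, the bit error was settled in \cite{reeves} and the block error in \cite{focs}; see also \cite{nested}. Camellia codes were introduced in \cite{camellia}, with the bound $O(\sqrt{\rho_n})$ and its consequence $P_{\mathrm{bit}}=O(2^{-\sqrt{\log n}/\log\log n})$ for RM codes. The closest later work is Pfister's \cite{pfister}, which proves the bound $e^{-\Delta/(2\rho)}$ and deduces the block error of RM codes by the union bound used above.

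(2) The proofs in \cite{camellia} and \cite{pfister} start, as this one does, from the weak advantage of a random petal. Both then build a decoder out of all the petals through $i$ and prove a tail bound for it. In \cite{camellia} the decoder is a majority vote, whose analysis takes an orthogonal expansion over all subsets of coordinates, a covariance estimate for pairs of petals, and Chebyshev's inequality. In \cite{pfister} the petals receive fractional weights and their likelihood ratios are combined in a Chernoff bound. That bound is factored by Finner's inequality, and the resulting Bhattacharyya parameters are compared with mutual information. Finner's inequality is itself derived there from Shearer's inequality and a change-of-distribution inequality. Of all these steps, only a form of Shearer's inequality remains here, as Lemma \ref{share}. The others become unnecessary because Lemma \ref{coin}(b) supplies a single event, at least as likely as a decoding error, on which every petal loses its advantage.

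(3) The ingredients have the following sources. Lemma \ref{weak} is a version of the entropy argument of \cite{focs,camellia}, and the averaging over pairs $(P,j)$ and the petals of Lemma \ref{rm} come from \cite{camellia}. Lemma \ref{share} is a standard form of Shearer's inequality \cite{shearer}, with the usual chain-rule proof. Bounding the probability of an event by conditioning on it and applying Shearer's inequality is the method of Gavinsky, Lovett, Saks and Srinivasan for read-$k$ families \cite{readk}. The symmetry between the truth and a posterior sample, which underlies Lemma \ref{coin}(b), is known as the Nishimori identity \cite{nishimori}. The step added here is to choose the failure of that sample as the event on which to condition.

(4) The boosting proofs retain two advantages, neither of which is part of the theorem of \cite{camellia}. They turn decoders for the petals into a decoder for the whole code, whereas the argument above uses the posterior of the whole code and gives no such reduction. Also, the exponent in \cite{pfister} has $\Delta$ where ours has $\Delta^2$. For a fixed gap to capacity, this changes only the constant in $e^{-\Omega(1/\rho)}$.

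\end{document}
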